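# Exact Measurement of Multiband Non-Hermitian Topological Invariants from Finite-Time Quench Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-texture protocols for non-Hermitian (NH) topological invariants have relied on a long-time limit and on special forms of the Hamiltonian. We prove that neither is needed in systems with sublattice symmetry. After two quenches from sublattice-polarized states, the inter-sublattice coherence, integrated with any decreasing weight, equals the Hamiltonian times a matrix with positive Hermitian part. It therefore has the topology of the Hamiltonian for any number of bands, in any dimension, and after any evolution time. This determines the line-gap winding number and the complete point-gap phase in all 22 symmetry classes with sublattice symmetry. The result holds with disorder and at complex momenta, where it yields non-Bloch invariants without prior knowledge of the generalized Brillouin zone. We also obtain exact finite-time measurements for multiband chiral-symmetric systems and for Dirac Hamiltonians with arbitrary NH terms, including Chern insulators. A pumped steady state can replace the quench.

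*Introduction.—* Complex energies allow non-Hermitian (NH) bands to be gapped with respect to either a line or a point [1–3]. The resulting phases fall into 38 symmetry classes [3], and some, such as exceptional topological insulators [4], cannot be deformed to any Hermitian system. With open boundaries, the invariants must be evaluated at complex momenta, on a generalized Brillouin zone (GBZ) [5–7].

Quench dynamics is a natural probe of these invariants [8–10]. Lin and Zhang showed that long-time spin textures give the winding numbers of odd-dimensional Dirac Hamiltonians with sublattice symmetry (SLS) [11]. They later treated even-dimensional Dirac models whose NH term has a fixed direction in spin space [12]. Long-time evolution has also been used to reconstruct the braids of twister models [13] and the non-Bloch winding number of two-band open chains [14]. The last work leaves multiband systems, higher dimensions, and other symmetry classes open. The common difficulty is that long-time evolution retains only the least damped mode, whereas a multiband invariant depends on all of them.

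In this Letter, we replace the long-time limit by a weighted time integral, whose topology is fixed by a continuity equation. We prove the following.

(i) For every Hamiltonian with SLS, two quenches give a matrix field $G(\boldsymbol k)$ that is topologically equivalent to $H(\boldsymbol k)$. The number of bands, the dimension, and the evolution time are arbitrary, and no spectral information is used.

(ii) The field gives both integers of the $\mathbb Z\oplus\mathbb Z$ classification. This includes point-gap phases in dimensions $d\ge3$ that no Dirac model with SLS can realize.

(iii) Related fields give the Chern numbers of Dirac Hamiltonians with arbitrary NH terms, and the invariants of multiband systems with chiral symmetry.

(iv) The equivalence in (i) holds with disorder and at all complex momenta. The measured winding numbers are unaffected by sublattice detuning and sublattice-dependent loss.

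Time-integrated observables after a sublattice-polarized start go back to the lossy quantum walk of Rudner and Levitov [15,16]. Our positivity argument is of the kind familiar from Lyapunov's matrix equation [17]. Complete proofs are in the Supplemental Material (SM).

*Dynamical measurement scheme.—* Let $P_1$ and $P_2$ project onto the two sublattices, and let $S=P_1-P_2$. A Hamiltonian with SLS has the form

$$
H(\boldsymbol k)=\begin{pmatrix}0&A(\boldsymbol k)\\ B(\boldsymbol k)&0\end{pmatrix},\tag{1}
$$

where $A$ and $B$ are arbitrary smooth $n\times n$ matrices. The point gap at zero energy is open when both are invertible. In dimension $d=2p+1$, an invertible matrix field $M$ has the winding number

$$
W_d[M]=\frac{p!}{(2\pi i)^{p+1}\,d!}\int_{\rm BZ}\mathrm{Tr}\,(M^{-1}\mathrm dM)^d .\tag{2}
$$

The pair $W_A=W_d[A]$, $W_B=W_d[B]$ is the $\mathbb Z\oplus\mathbb Z$ invariant of Ref. [3]. We write

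$$
W=\tfrac12(W_B-W_A),\qquad \nu=W_A+W_B .\tag{3}
$$

In a line-gapped phase, $\nu=0$ and $W$ is the line-gap winding number. A nonzero $\nu$ signals intrinsically NH topology. For two bands in one dimension (1D), $\nu$ is the braiding degree.

We fill sublattice $\ell=1$ or $2$ and let the system evolve. The unnormalized one-body density matrix is

$$
\rho^{(\ell)}(\boldsymbol k,t)=e^{-iHt}P_\ell\, e^{iH^\dagger t}.\tag{4}
$$

In a lattice with linear loss, this is obtained from raw particle counts, without postselection [18].

A *window* is a nonnegative, continuously differentiable function $w$ on $[0,T]$ with $\dot w<0$ on $(0,T)$. One example is $w=1-t/T$. A uniform loss multiplies Eq. (4) by $e^{-2\kappa t}$, which we absorb into $w$. Hence the plain time average in a lossy system is also a window. We define

$$
G=\begin{pmatrix}0&G_A\\G_B&0\end{pmatrix},\qquad
G_B=i\!\int_0^T\! w\,\rho^{(1)}_{21}\,dt,\qquad
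G_A=i\!\int_0^T\! w\,\rho^{(2)}_{12}\,dt,\tag{5}
$$

where subscripts label sublattice blocks. Every entry is an ordinary expectation value in the evolving state.

**Theorem 1.** *Let $H$ have the form (1), with $\|H\|\le\Lambda$, and let $w$ be any window. Then*

$$
G=HY,\qquad [Y,S]=0,\qquad Y+Y^\dagger\ge 2y>0,\tag{6}
$$

*where $y=\frac13\int_0^{\tau}(-\dot w)\,t^2dt$ and $\tau=\min(T,1/\Lambda)$. Consequently:*

*(a) For $0\le s\le1$, the matrix $(1-s)H+sG$ is singular at exactly the same momenta as $H$.*

*(b) If the point gap is open, then $W_d[G_A]=W_A$ and $W_d[G_B]=W_B$ in every odd dimension.*

*(c) In every dimension, $G$ determines the point-gap phase of $H$ in each of the 22 classes with SLS, also when crystalline symmetries are imposed.*

The mechanism is the continuity equation for sublattice 2, which gives

$$
G_BB^\dagger+BG_B^\dagger=\int_0^T w\,\dot\rho^{(1)}_{22}\,dt .\tag{7}
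$$

This sublattice starts empty, and particles reach it only through $B$. For a decreasing weight, the right side is a positively weighted sum of its population matrices. Thus $G_B$ can never turn away from $B$ far enough to change a winding number.

As $T\to0$, $G$ becomes proportional to $H$, which amounts to reading $H$ off the initial slope. The content of the theorem is that the equivalence persists for every $T$, when $G$ is generally far from $H$. One therefore needs neither to know the energy scale nor to resolve the oscillations. Exceptional points and band crossings require no special treatment.

The signal is also bounded below. If $\Delta$ is the smallest singular value of $H$ over the Brillouin zone, that of $G$ is at least $y\Delta$. Any smaller error in the measured blocks leaves their winding numbers unchanged. For $w=1-t/T$ and $T=1/\Lambda$, the mean coherence $G/\!\int w\,dt$ has singular values of at least $2\Delta/9\Lambda$. By comparison, a long-time texture requires $t\gg1/|\mathrm{Im}\,E(\boldsymbol k)|$, which diverges wherever the energy is real.

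*1D examples.—* For two bands, Eq. (5) reduces to the planar spin textures

$$
\boldsymbol g^{(\ell)}(k)=\int_0^T w\,\big(\mathrm{Tr}\,\rho^{(\ell)}\sigma_x,\ \mathrm{Tr}\,\rho^{(\ell)}\sigma_y\big)\,dt .
$$

Both are smooth and nowhere zero in any gapped phase. Their winding numbers are $W^{(1)}=W_B$ and $W^{(2)}=-W_A$, so

$$
W=\tfrac12\big(W^{(1)}+W^{(2)}\big),\qquad \nu=W^{(1)}-W^{(2)}.\tag{8}
$$

The NH Su-Schrieffer-Heeger (SSH) model [19] has $A=t_1+\eta+t_2e^{-ik}$ and $B=t_1-\eta+t_2e^{ik}$. Take $t_2>\eta>0$ and increase $t_1$ from zero through $t_2-\eta$ and $t_2+\eta$. The pair $(W^{(1)},W^{(2)})$ takes the values $(1,1)$, $(1,0)$, and $(0,0)$. These identify the line-gapped topological phase, the unknot [20], and the trivial phase.

The two integers are independent in general. Reference [11] infers the braiding degree from $|\nu|=2|W|$. By Eq. (3), this holds exactly when $W_AW_B=0$, as in the point-gapped examples studied there. It fails for $A=e^{-ik}$, $B=e^{2ik}$. The energies $\pm e^{ik/2}$ braid once, while the eigenvector $(1,e^{3ik/2})$ gives a long-time texture with one jump and winding $3/2$. Equation (8) correctly returns $W=3/2$ and $\nu=1$.

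With more bands, long-time textures can lose the invariant altogether. Consider the direct sum of $(1+i)\sigma_x$ and a gapped Hermitian SSH chain, which has a real line gap. Any initial state that overlaps the growing mode of the first block converges to that mode, whatever the phase of the second block. Theorem 1 still gives the correct winding number.

*Higher dimensions.—* A Dirac Hamiltonian with SLS has $AB\propto\mathbb 1$, which forces $\nu=0$ for $d\ge3$. Theorem 1 has no such restriction. For example, take

$$
A=\mathbb 1,\qquad B=m_0+\sum_{j=1}^3(\cos k_j+i\sigma_j\sin k_j),\qquad 1<|m_0|<3,
$$

where $B$ is of the type used for exceptional topological insulators [4]. Here $W_A=0$ and $|W_B|=1$, so no line gap exists, and Eq. (5) measures both numbers. In semimetals, part (a) shows that $G$ locates the zero-energy nodes and exceptional lines exactly and reproduces their charges.

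For Dirac Hamiltonians, SLS can be dropped. Let $H=\sum_{j=1}^m h_j\gamma_j$, with $m\ge2$ anticommuting Hermitian matrices satisfying $\gamma_j^2=\mathbb 1$, and with arbitrary complex $h_j(\boldsymbol k)$.

**Theorem 2.** *For any window, quenches from the states $(\mathbb 1\pm\gamma_j)/2$ give a field $G=gH$, linear in the measured textures, where $g(\boldsymbol k)$ is a scalar. The path $(1-s)H+sG$ preserves the symmetries of $H$ and any point gap, real line gap, or imaginary line gap at zero energy.*

For a two-band Chern insulator, let $X_{jl}$ be the windowed integral of $\langle\sigma_l\rangle$ after a quench from $+\sigma_j$, minus that after a quench from $-\sigma_j$. With a real line gap, the Chern number is the degree of the real vector field

$$
\mathcal G_i=\tfrac18\sum_{j,l}\epsilon_{ijl}X_{jl}.\tag{9}
$$

This removes both the fixed-direction assumption and the infinite-time average of Ref. [12].

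Chiral symmetry, $\Gamma H^\dagger\Gamma=-H$ with $\Gamma=\Gamma^\dagger=\Gamma^{-1}$, again allows any number of bands.

**Theorem 3.** *For a chiral-symmetric $H$ and any window, two quenches from $(\mathbb 1\pm\Gamma)/2$ give the exact flattened Hamiltonian whenever a real line gap is open. They also give the Chern numbers of every point gap on the imaginary axis.*

The corresponding fields are constructed in Secs. II and III of the SM.

*Generalized Brillouin zone.—* Now release the initial state from a single unit cell far from the boundary, and record the correlations $\rho(\boldsymbol x,\boldsymbol x';t)$. As in Refs. [11,21], we transform to a complex momentum $\boldsymbol q$:

$$
\rho(\boldsymbol q,t)=\sum_{\boldsymbol x,\boldsymbol x'}e^{-i\boldsymbol q\cdot\boldsymbol x+i\boldsymbol q^*\cdot\boldsymbol x'}\rho(\boldsymbol x,\boldsymbol x';t).\tag{10}
$$

For finite-range hopping, this is the evolution generated by $H(\boldsymbol q)$. Theorems 1 and 2 therefore hold at all complex momenta, using one data set. In particular, Eq. (9) gives non-Bloch Chern numbers [6], a case left outside the scheme of Ref. [12].

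With SLS, the integration manifold can itself be found from the data. In the amoeba formulation [7], open-boundary invariants at zero energy are evaluated on a torus $\mathrm{Im}\,\boldsymbol q=\boldsymbol\mu$ where $\det H$ has no zeros and no winding along any axis. Since $\det G$ has the same zeros and windings, it identifies such a torus whenever one exists.

In 1D, one varies $\mu$ until the measured $\nu$ vanishes and then reads off $W$. For two bands this reproduces the known root-counting rule [22]. Unlike the radius sweep of Ref. [14], it does not use the hopping range as an input. Bulk access to open-boundary spectra, as opposed to invariants, is studied in Ref. [23].

Theorem 1 also holds in real space without translation symmetry. It then gives the winding numbers of disordered systems and the zero-mode counts of open samples.

*Experimental realization.—* The scheme applies to the optical Raman lattice proposed in Ref. [11], for which

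$$
H=(h_z+i\eta/2)\sigma_z+h_y\sigma_y-i\eta/2,
$$

with $h_z=m_z-2t_0\cos k$ and $h_y=m_y+2t_{\rm so}\sin k$. Here $S=\sigma_x$. One prepares the spin along $\pm x$ and accumulates the momentum-resolved counts for $\sigma_y$ and $\sigma_z$ over hold times spread uniformly in $[0,T]$. The atom loss supplies the window $e^{-\eta t}$. The two textures wind as the curves $(h_y\mp\eta/2,\,h_z)$ do, and Eq. (8) gives both invariants.

Three further results, proved in the SM, relax the experimental requirements.

(i) A term $m(t)S$ with arbitrary real $m(t)$ does not affect the measured winding numbers. The polarizing field may thus be ramped down slowly or incompletely. The two sublattices may also have different loss rates.

(ii) Imperfect polarization can be tested from the data. If the right side of Eq. (7), obtained from populations on sublattice 2, is positive definite at all momenta, then $G_B$ has the topology of $B$ for any initial state.

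(iii) If sublattice 1 is pumped incoherently and sublattice 2 is uniformly lossy, the steady-state coherence $i\rho_{21}$ has the topology of $B$. No time-resolved measurement is then needed.

*Conclusion.—* A continuity equation makes time-integrated coherences topologically equivalent to the NH Hamiltonian. This extends quench measurements from Dirac models at long times to all Hamiltonians with SLS at any time.

Some cases remain outside our results. Line-gap invariants that the point-gap phase does not determine are obtained only under Theorems 2 and 3. For more than two bands, $\nu$ is a spectral winding number and does not fix the full braid. We do not treat multiband Hamiltonians that have no sublattice symmetry, chiral symmetry, or Dirac form. For point gaps, some such restriction is unavoidable: $H_\pm=(\pm\cos k+i\sin k)\mathbb 1$ have opposite windings but identical momentum-resolved density matrices at all times.

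---

# SUPPLEMENTAL MATERIAL

## I. Non-Hermitian systems with sublattice symmetry

### A. Factorization and proof of the topological equivalence

For a window $w$ and a continuously differentiable matrix function $F$, integration by parts gives

$$
\mathcal D[F]\equiv\int_0^T w\dot F\,dt
=w(T)\,[F(T)-F(0)]+\int_0^T(-\dot w)\,[F(t)-F(0)]\,dt .\tag{S1}
$$

Both weights on the right are nonnegative. This form also shows that $\mathcal D[F]$ is obtained from data without differentiation.

Write $e^{-iHt}=\cos Ht-i\sin Ht$. The cosine is block diagonal and the sine is block off-diagonal. Hence

$$
iP_2\rho^{(1)}P_1=\sin(Ht)\cos(H^\dagger t)\,P_1 ,
$$

and likewise with $1\leftrightarrow2$. Adding the two expressions gives

$$
G=\int_0^T w\,\sin(Ht)\cos(H^\dagger t)\,dt .\tag{S2}
$$

Define

$$
\varphi(t)=\sum_{j\ge0}\frac{(-1)^jH^{2j}t^{2j+1}}{(2j+1)!}.
$$

This matrix commutes with $S$ and satisfies $\sin Ht=H\varphi$ and $\cos Ht=\dot\varphi$. No invertibility or diagonalizability of $H$ is assumed. Therefore

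$$
G=HY,\qquad Y=\int_0^T w\,\varphi\,\dot\varphi^\dagger dt,\qquad
Y+Y^\dagger=\mathcal D[\varphi\varphi^\dagger].\tag{S3}
$$

For $\Lambda t\le1$, the series gives $\|\varphi-t\|\le(\sinh1-1)t$. It follows that

$$
\varphi\varphi^\dagger\ge(2-\sinh1)^2t^2\ge\tfrac23t^2 .
$$

At later times $\varphi\varphi^\dagger\ge0$, and $\varphi(0)=0$. Inserting these bounds into Eq. (S1) yields $Y+Y^\dagger\ge2y$, which proves Eq. (6).

Set $Y_s=(1-s)\mathbb 1+sY$. For every unit vector $\xi$,

$$
\mathrm{Re}\,\xi^\dagger Y_s\xi\ge1-s+sy>0 .
$$

So $Y_s$ and $Y_s^\dagger$ are both bounded below, $Y_s$ is invertible, and $\|Y^{-1}\|\le1/y$. Since $(1-s)H+sG=HY_s$, part (a) and the singular-value bound $y\Delta$ follow.

Because $Y_s$ is block diagonal, the path deforms $A$ into $G_A$ and $B$ into $G_B$ separately. Homotopy invariance of Eq. (2) proves part (b). The same argument applies on any loop or closed surface that avoids the nodes of $H$.

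### B. Invariants and symmetry classes

We first justify the statements following Eq. (3). Recall that $W_d$ is additive under matrix products. With a real line gap, the spectrum of $AB$ avoids $(-\infty,0]$. Then $(1-s)AB+s\mathbb 1$ is invertible for all $s\in[0,1]$, so $W_A+W_B=0$.

The flattened Hamiltonian $H(H^2)^{-1/2}$ has lower block $B(AB)^{-1/2}$. The factor $(AB)^{-1/2}$ has its spectrum in the right half-plane and so has zero winding. The line-gap winding number is therefore $W_B=W$. For an imaginary line gap, apply the same argument to $iH$.

If $AB=\varepsilon^2\mathbb 1$, then $(AB)^{-1}\mathrm d(AB)$ is a scalar one-form, whose square vanishes. Hence $\nu=0$ for $d\ge3$.

To prove part (c), let $\mathcal C_G$ be the set of continuous fields $H'$ of the form (1) that satisfy

$$
H'G^\dagger+GH'^\dagger>0\quad\text{at every }\boldsymbol k .\tag{S4}
$$

This set depends only on the measured field, and it has three properties.

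1. It contains $H$, because $HG^\dagger+GH^\dagger=H(Y+Y^\dagger)H^\dagger>0$.
2. Every member is invertible, because $H'^\dagger\xi=0$ with $\xi\neq0$ would contradict Eq. (S4).
3. It is convex.

Each internal or crystalline symmetry has the form

$$
H(\boldsymbol k')=\pm V H(\boldsymbol k)^{\sharp}V^\dagger,\tag{S5}
$$

where $V$ is unitary and $\sharp$ is the identity, complex conjugation, transposition, or the adjoint. These conditions are linear over the reals.

Let $H'$ be any member of $\mathcal C_G$ with the same symmetries as $H$. The segment from $H'$ to $H$ keeps those symmetries and stays in $\mathcal C_G$, so it is point-gapped throughout. Thus every symmetric solution of the linear matrix inequality (S4) lies in the phase of $H$. Any invariant of that phase, including a $\mathbb Z_2$ index, can be evaluated on any such solution. This proves part (c).

If no symmetry involves transposition or the adjoint, Eq. (S2) shows that $G$ itself obeys Eq. (S5). One may then take $H'=G$.

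### C. Imperfect quenches and steady states

We consider the first quench; the second is analogous. Let the generator be

$$
\tilde H(t)=\begin{pmatrix}V_1(t)&A(t)\\B&v(t)\mathbb 1\end{pmatrix},\qquad \mathrm{Im}\,v\le0,\tag{S6}
$$

with arbitrary continuous $V_1$, $A$, and $v$. This includes ramps $m(t)S$ and unequal loss rates. Let the initial state be any positive definite matrix $\rho_0$ on sublattice 1.

Write $\rho=\psi\psi^\dagger$, where $\psi$ has two $n\times n$ blocks with $\psi_1(0)=\rho_0^{1/2}$ and $\psi_2(0)=0$. Define

$$
\theta(t)=\int_0^tv\,dt',\qquad \chi(t)=\int_0^te^{i\theta}\psi_1\,dt' .
$$

The equation $i\dot\psi_2=B\psi_1+v\psi_2$ gives $\psi_2=-ie^{-i\theta}B\chi$. Since $\psi_1=e^{-i\theta}\dot\chi$,

$$
G_B=BY_1,\qquad Y_1=\int_0^T w\,e^{2\,\mathrm{Im}\,\theta}\,\chi\dot\chi^\dagger\,dt .\tag{S7}
$$

The weight $we^{2\,\mathrm{Im}\,\theta}$ is again a window, and $\chi=t\rho_0^{1/2}+o(t)$ is invertible for small $t>0$. Equation (S1) gives $Y_1+Y_1^\dagger>0$. Hence $G_B$ is homotopic to $B$, as before.

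Next allow an arbitrary initial state, and add to the lower-right block of Eq. (S6) a perturbation $V_2(t)$ with $\|V_2\|\le\delta$. Then

$$
\dot\rho_{22}=i\rho_{21}B^\dagger-iB\rho_{12}+2(\mathrm{Im}\,v)\rho_{22}-i(V_2\rho_{22}-\rho_{22}V_2^\dagger).
$$

Multiplying by $w$ and integrating gives

$$
G_BB^\dagger+BG_B^\dagger\ \ge\ \mathcal D[\rho_{22}]-2\delta\int_0^Tw\,\|\rho_{22}\|\,dt .\tag{S8}
$$

For $v=\delta=0$ this is the equality (7). The right side involves only measured quantities and the bound $\delta$. If it is positive definite, $B$ is invertible and $[(1-s)B+sG_B]B^\dagger$ has positive Hermitian part for all $s\in[0,1]$. So $G_B$ is homotopic to $B$.

Finally, incoherent pumping leads to the equation $\dot\rho=-i(\tilde H\rho-\rho\tilde H^\dagger)+\Pi$ [24]. Take $\tilde H$ of the form (S6), time independent and stable, with $\mathrm{Im}\,v<0$. Let $\Pi$ be supported and positive definite on sublattice 1. The steady state is

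$$
\rho=\int_0^\infty e^{-i\tilde Ht}\,\Pi\, e^{i\tilde H^\dagger t}dt ,
$$

and its lower-right block satisfies

$$
(i\rho_{21})B^\dagger+B(i\rho_{21})^\dagger=2|\mathrm{Im}\,v|\,\rho_{22}.\tag{S9}
$$

The integrand of $\rho_{22}$ is positive semidefinite and equals $t^2B\Pi_{11}B^\dagger+O(t^3)$ at small $t$. Thus $\rho_{22}>0$ when $B$ is invertible, and $i\rho_{21}$ is homotopic to $B$.

### D. Open boundary conditions and disorder

Let $(H\psi)(\boldsymbol x)=\sum_{|\boldsymbol r|\le R}H_{\boldsymbol r}\psi(\boldsymbol x-\boldsymbol r)$, so that $H(\boldsymbol q)=\sum_{\boldsymbol r}H_{\boldsymbol r}e^{-i\boldsymbol q\cdot\boldsymbol r}$. Denote by $U(\boldsymbol x,t)$ the propagator from the origin. Set $\boldsymbol\mu=\mathrm{Im}\,\boldsymbol q$ and $J=\sum_{\boldsymbol r}\|H_{\boldsymbol r}\|e^{\boldsymbol\mu\cdot\boldsymbol r}$.

Expand $U$ as a sum over hopping paths. In $\sum_{\boldsymbol x}e^{-i\boldsymbol q\cdot\boldsymbol x}U(\boldsymbol x,t)$, the paths of length $j$ contribute total norm at most $(Jt)^j/j!$. The sum therefore converges absolutely, and it equals $e^{-iH(\boldsymbol q)t}$. Since $\rho(\boldsymbol x,\boldsymbol x';t)=U(\boldsymbol x,t)\rho(0)U(\boldsymbol x',t)^\dagger$, Eq. (10) becomes

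$$
\rho(\boldsymbol q,t)=e^{-iH(\boldsymbol q)t}\rho(0)\,e^{iH(\boldsymbol q)^\dagger t}.\tag{S10}
$$

An open boundary or a detection cutoff farther than $L$ from the origin removes only paths with $j>L/R$. The resulting error in the transformed propagator is at most $\sum_{j>L/R}(JT)^j/j!$, which decays faster than exponentially in $L$. Statistical errors, however, are amplified by the weights in Eq. (10), so large $|\boldsymbol\mu|$ requires more data.

Section I A now gives $G(\boldsymbol q)=H(\boldsymbol q)Y(\boldsymbol q)$, with $Y_s(\boldsymbol q)$ continuous and invertible for all complex $\boldsymbol q$. Hence $\det G$ and $\det H$ have the same zeros. The blocks of $G$ and $H$ also have the same winding numbers on every closed manifold that avoids those zeros, including a GBZ or a shifted torus.

The proof in Sec. I A uses only that $H$ is bounded and anticommutes with $S$. It therefore applies to real-space Hamiltonians, starting from a uniformly filled sublattice. The operator $Y$ is a norm-convergent series in $H$ and $H^\dagger$. For a point-gapped disordered crystal, $HY_s$ is thus a path of invertible elements in the algebra of covariant operators. The real-space winding numbers of its blocks depend only on their $K_1$ classes in that algebra [25], so they agree for $G$ and $H$.

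Even without a gap, invertibility of $Y$ gives $\ker G^\dagger=\ker H^\dagger$ and $\dim\ker G=\dim\ker H$, separately on each sublattice. This covers half-infinite samples. In a finite sample, the ordered singular values obey

$$
y\,\varsigma_j(H)\le\varsigma_j(G)\le\|Y\|\,\varsigma_j(H),
$$

and both constants can be bounded in terms of $w$ and $\Lambda$ alone.

## II. Dirac Hamiltonians with arbitrary non-Hermitian terms

### A. Dynamical measurement scheme

Let the $\gamma_j$ be $N\times N$ matrices, and write $\varepsilon^2=\sum_jh_j^2$. Then

$$
U\equiv e^{-iHt}=c-i\phi H,\qquad c=\cos\varepsilon t,\qquad \phi=\frac{\sin\varepsilon t}{\varepsilon}.
$$

Define $\Phi_t(M)=UMU^\dagger$. The difference of the quenches from $(\mathbb 1\pm\gamma_j)/2$ gives $\Phi_t(\gamma_j)$, and their sum gives $\Phi_t(\mathbb 1)$.

The identity $\sum_j\gamma_jH^\dagger\gamma_j=(2-m)H^\dagger$ implies

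$$
\sum_j\Phi_t(\gamma_j)\gamma_j+(m-2)\Phi_t(\mathbb 1)=2(m-1)\,c^*U .
$$

Since $\mathrm{Tr}\,\gamma_iU=-iN\phi h_i$, the measured coefficients

$$
G_i=\frac{i}{2(m-1)N}\int_0^Tw\,\mathrm{Tr}\Big\{\gamma_i\Big[\sum_j\Phi_t(\gamma_j)\gamma_j+(m-2)\Phi_t(\mathbb 1)\Big]\Big\}dt\tag{S11}
$$

satisfy $G_i=gh_i$, with $g=\int_0^Tw\,\phi c^*dt$. Thus $G=\sum_iG_i\gamma_i=gH$ is again the field (S2), now obtained without SLS.

For Pauli matrices, only the terms with $j\ne i$ contribute to $\mathrm{Re}\,G_i$. Using $i\sigma_j\sigma_i=\sum_l\epsilon_{ijl}\sigma_l$ for $j\neq i$, one finds that $\mathrm{Re}\,G_i$ is the field $\mathcal G_i$ of Eq. (9).

### B. Proof of the topological equivalence

Write $\varepsilon=a+ib$. Then $g\varepsilon=\alpha+i\beta$, where

$$
\alpha=\frac12\int_0^Tw\sin2at\,dt,\qquad \beta=\frac12\int_0^Tw\sinh2bt\,dt .
$$

Clearly $\mathrm{sgn}\,\beta=\mathrm{sgn}\,b$. For $a\neq0$, Eq. (S1) gives

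$$
a\int_0^Tw\sin2at\,dt=\mathcal D[\sin^2at]>0,\tag{S12}
$$

so $\mathrm{sgn}\,\alpha=\mathrm{sgn}\,a$. The eigenvalues of $(1-s)H+sG$ are $\pm[(1-s)\varepsilon+s(\alpha+i\beta)]$. Their real and imaginary parts never change sign, so all three kinds of gap are preserved.

The scalar $g$ depends on $H$ only through $\varepsilon^2$, and it is conjugated when $\varepsilon^2$ is conjugated. Squaring Eq. (S5) then shows that $gH$ obeys the same symmetry relation as $H$. This proves Theorem 2.

To obtain a real field, write $\boldsymbol h/\varepsilon=\boldsymbol u+i\boldsymbol v$. Then $\boldsymbol u\cdot\boldsymbol v=0$ and $|\boldsymbol u|^2=1+|\boldsymbol v|^2$. The matrix $\boldsymbol u\cdot\boldsymbol\gamma$ is the Hermitian $Q$ matrix of Ref. [11].

For a real line gap, choose $a>0$. The path $[(1-s)+s/\varepsilon]H$ takes $H$ to $H/\varepsilon$, and the path $(\boldsymbol u+is\boldsymbol v)\cdot\boldsymbol\gamma$ connects $H/\varepsilon$ to $Q$. The second path squares to $|\boldsymbol u|^2-s^2|\boldsymbol v|^2\ge1$, so both keep the line gap open. Moreover,

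$$
\mathrm{Re}\,\boldsymbol G=\alpha\boldsymbol u-\beta\boldsymbol v,\qquad
\boldsymbol u\cdot\mathrm{Re}\,\boldsymbol G=\alpha|\boldsymbol u|^2>0 .
$$

Hence $\mathrm{Re}\,\boldsymbol G$ is nowhere zero and is homotopic to $\boldsymbol u$. For $m=d+1$, its degree is the Chern number in even $d$ and the winding number in odd $d$, up to the orientation convention. For an imaginary line gap, choose $b>0$ and use $\mathrm{Im}\,\boldsymbol G=\beta\boldsymbol u+\alpha\boldsymbol v$ in the same way.

## III. Non-Hermitian systems with chiral symmetry

In this section $H$ includes any uniform loss, and we take its spectrum to lie in $\mathrm{Im}\,E\le0$. This is no restriction: multiplying the data by $e^{-2\kappa t}$ replaces $H$ by $H-i\kappa$, which is still chiral symmetric.

The symmetry gives $\Gamma e^{iH^\dagger t}\Gamma=e^{-iHt}$. The difference of the two quenches is therefore

$$
Z(t)=e^{-iHt}\,\Gamma\,e^{iH^\dagger t}=e^{-2iHt}\,\Gamma .
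$$

Its windowed integral is $f(H)\Gamma$, where $f(z)=\int_0^Tw\,e^{-2izt}dt$. For $z=a+ib$ with $b\le0$, the weight $we^{2bt}$ is a window. Equation (S12) then gives

$$
\mathrm{sgn}\,\mathrm{Re}[if(z)]=\mathrm{sgn}\,a,\qquad f(ib)>0 .\tag{S13}
$$

*Real line gap.* The measured matrix $F=i\big(\int_0^T wZ\,dt\big)\Gamma$ equals $if(H)$. By Eq. (S13), the entire function $if$ keeps each eigenvalue on its own side of the imaginary axis. The holomorphic functional calculus then shows that $F$ and $H$ have identical spectral projectors onto the two half-planes, also at exceptional points. Their flattened Hamiltonians coincide, and so do all their real-line-gap invariants.

*Point gap.* The invariants of a point gap at $E=-i\kappa_0$, with $\kappa_0$ real, are the Chern numbers of the gapped Hermitian matrix $K_0=i(H+i\kappa_0)\Gamma$ [3]. Since $\dot Z=-2iHZ$, the measured Hermitian matrix

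$$
K_1=-\tfrac12\mathcal D[Z]-\kappa_0\int_0^TwZ\,dt
$$

equals $i(H+i\kappa_0)f(H)\Gamma$. Therefore

$$
(1-s)K_0+sK_1=i(H+i\kappa_0)\,[\,1-s+sf(H)\,]\,\Gamma .
$$

By Eq. (S13), no eigenvalue of $f(H)$ lies on $(-\infty,0]$. The path is thus Hermitian and invertible throughout, and $K_1$ has the Chern numbers of $K_0$. This proves Theorem 3.

## IV. Summary of dynamical characterization methods

All entries hold for any window, and hence for any finite evolution time.

| Hamiltonian | Initial states | Measured field | Invariants |
|---|---|---|---|
| SLS, any number of bands | $P_1$, $P_2$ | $G$, Eq. (5) | Point-gap phase; line-gap, non-Bloch, and real-space winding numbers |
| Dirac, arbitrary complex coefficients | $(\mathbb 1\pm\gamma_j)/2$ | $G_i$, Eq. (S11) | Point- and line-gap phases; Bloch and non-Bloch Chern numbers |
| Chiral, any number of bands | $(\mathbb 1\pm\Gamma)/2$ | $F$ and $K_1$ | Real-line-gap phase; point-gap Chern numbers |
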